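\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{quoted}{Theorem}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathfrak H}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\tr{\operatorname{tr}}
\def\Im{\operatorname{Im}}

\title{Multiplicativity, modularity and spectral elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Golyshev and Vlasenko proved that if a nondegenerate equation D3 over $\Q$ is modular and the $q$-expansion of its analytic solution is a newform, then this expansion gives the $L$-function of the spectral elliptic curve and is therefore multiplicative. We prove a converse for every irreducible equation of order 2 on a curve with a point of maximal unipotent monodromy: multiplicativity alone forces the expansion to be a Hecke eigenform on a congruence subgroup. For D3, multiplicativity at one odd prime already forces it to be a twist of one of eight eta-products. We also remove the newform assumption. Up to shifts there are exactly 22 nondegenerate modular D3's over $\Q$. The $L$-function identity holds for 18 of them, and holds up to an explicit factor at 2 for the other four. For modular D2's it always holds.
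\end{abstract}
\maketitle

\section{Introduction}

In search of a third order counterpart of Zagier's list of Ap\'ery-like recursions~\cite{Zag}, Golyshev and Vlasenko consider in~\cite{GV} the operators of type D3,
\begin{equation}\label{D3}
F\,\partial^3+\tfrac32F'\,\partial^2+\bigl(\tfrac12F''+G\bigr)\,\partial+\tfrac12G',\qquad \partial=\frac d{dz}.
\end{equation}
Here $F(z)$ and $G(z)$ are monic polynomials of degrees 4 and 2, and the operator is nondegenerate if $F$ has distinct roots. Near $t=1/z=0$ there is an analytic solution $f=t+O(t^2)$ and a logarithmic solution $f\log t+O(t^2)$. Writing the latter as $f\log q$ defines a local parameter $q$, and one expands
\[
f=\sum_{n\ge1}c_nq^n .
\]
Their main theorem \cite[Theorem 6.4]{GV} concerns nondegenerate operators over $\Q$. It says that if the equation is modular and $f$ is a newform, then $\sum c_nn^{-s}$ is the $L$-function of the spectral elliptic curve, which is the Jacobian of $w^2=F(z)$. As a consequence,
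\begin{equation}\label{mult}
c_{nn'}=c_nc_{n'}\qquad\text{for coprime } n,n'.
\end{equation}
They then solve~\eqref{mult} by computer, lifting solutions found with Gr\"obner bases over finite fields. In all nondegenerate cases $f$ turns out to be a twist $\lambda^{-1}h_N(\lambda q)$ of one of the following newforms of weight 2 and level $Nm^2$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|c|l}
$N$&$m$&$h_N$&expansion\\ \hline
1&6&$\mathbf{6^4}$&$q-4q^7+2q^{13}+8q^{19}+\dots$\\
2&4&$\mathbf{4^2\cdot8^2}$&$q-2q^5-3q^9+6q^{13}+\dots$\\
3&3&$\mathbf{3^2\cdot9^2}$&$q-2q^4-q^7+\dots$\\
5&2&$\mathbf{2^2\cdot10^2}$&$q-2q^3-q^5+2q^7+\dots$\\
6&2&$\mathbf{2\cdot4\cdot6\cdot12}$&$q-q^3-2q^5+q^9+4q^{11}+\dots$\\
11&1&$\mathbf{1^2\cdot11^2}$&$q-2q^2-q^3+\dots$\\
14&1&$\mathbf{1\cdot2\cdot7\cdot14}$&$q-q^2-2q^3+\dots$\\
15&1&$\mathbf{1\cdot3\cdot5\cdot15}$&$q-q^2-q^3+\dots$
\end{tabular}
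\end{center}

\noindent
Here $\mathbf{4^2\cdot8^2}$ means $\eta(4\tau)^2\eta(8\tau)^2$, and so on. Thus $h_N=\prod_{d\mid N}\eta(dm\tau)^{4/\nu}$, where $\nu$ is the number of divisors of $N$.

In this paper we reverse the implication, and show that the special shape of~\eqref{D3} plays no role in the converse. The series $f$ can be defined for any equation of order 2 on a curve with a point of maximal unipotent monodromy. If the equation is irreducible, then~\eqref{mult} implies that $f$ is a holomorphic Hecke eigenform on a congruence subgroup (Theorem~\ref{main}). Nothing is assumed about the other singular points, or about the rationality, integrality or growth of the $c_n$. When $f\,dq/q$ comes from an elliptic curve over $\Q$, one obtains its $L$-function up to finitely many Euler factors (Corollary~\ref{Lfun}). So multiplicativity can replace both hypotheses of~\cite{GV}.

For determinantal equations we get exact statements. In Section~\ref{sec:D3} we solve~\eqref{mult} for nondegenerate D3's over $\C$ without a computer, and see that the relations at one odd prime already lead to the table. In Section~\ref{sec:Q} we find $\sum c_nn^{-s}$ for every nondegenerate modular D3 over $\Q$, whether or not $f$ is a newform. In Section~\ref{sec:D2} we show that the newform assumption in the parallel theorem for D2 \cite[Theorem 4.2]{GV} is always satisfied.

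The equations that emerge from the classification are known. They appear up to twists in~\cite{GV}, and the connection between D3's, Atkin--Lehner groups and eta-products goes back to Golyshev~\cite{Gol} and Galkin~\cite{Gal}. Our Lemma~\ref{indep} is in essence a case of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem C]{BCFN}. We include a short proof by their method, which extends that of Ax~\cite{Ax}. The use of Margulis' theorem to control relations between automorphic functions is familiar from~\cite{CFN}, and the continuation of a $q$-series by a modular equation from~\cite{CG}. The congruence property will come from the theorem of Calegari, Dimitrov and Tang~\cite{CDT}.

We do not prove Zagier's conjecture or its analogue for D3, in which the only hypothesis is integrality of the expansion in $t$.

\section{Equations of order 2 and their expansions}\label{sec:setup}

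Let $X$ be a compact connected Riemann surface, $\omega\neq0$ a meromorphic differential on it, and $\delta$ the derivation $\varphi\mapsto d\varphi/\omega$. For $S\in\C(X)$ consider the equation
\begin{equation}\label{ode}
\delta^2y+\tfrac14S\,y=0 .
\end{equation}
We fix a point $P$ at which $\omega$ has neither a zero nor a pole, put $u=\int_P\omega$, and assume that $S=u^{-2}+O(u^{-1})$. Any equation of order 2 over $\C(X)$ that has a regular singular point with equal exponents at $P$ takes this form when the unknown is multiplied by a suitable function. The other singular points may be irregular.

At $P$ we have solutions $y_0=u^{1/2}(1+O(u))$ and $y_1=y_0(\log u+O(u))$, and $y_0\,\delta y_1-y_1\,\delta y_0=1$. Put $q=e^{2\pi i\tau}=\exp(y_1/y_0)$. Then
\begin{equation}\label{fdef}
\omega=f\,\frac{dq}q,\qquad f=y_0^2=\sum_{n\ge1}c_nq^n,\qquad c_1=1 .
\end{equation}
We call $f$ the expansion of the equation. With $\theta=q\,d/dq=f\delta$, substituting $y_0=\sqrt f$ into~\eqref{ode} gives
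\begin{equation}\label{Sf}
S=\frac{3(\theta f)^2-2f\,\theta^2f}{f^4},\qquad \delta S=\frac{\theta S}f .
\end{equation}

\begin{definition}
The equation~\eqref{ode} is multiplicative if~\eqref{mult} holds. It is modular if $f$ is a modular form of weight 2 on a subgroup of finite index in $\SL_2(\Z)$, holomorphic on the upper half-plane $\HH$ and meromorphic at the cusps. It is irreducible if the Riccati equation $\delta v+v^2+S/4=0$ has no solution in $\C(X)$.
\end{definition}

Equations that are modular in the sense of~\cite{GV} are modular in this weaker sense. For a modular equation $f$ is unbounded on $\HH$. Indeed, take $\gamma$ in its group with bottom row $(c,d)$, $c\ne0$. If $f$ were bounded, then $f(\tau)=(c(\tau+n)+d)^{-2}f(\gamma(\tau+n))$ would tend to $0$ as $n\to\infty$. In particular the radius of convergence of $f$ is exactly 1.

For an irreducible equation the Riccati equation has no algebraic solution either. Its solutions are the functions $\delta y/y$, and only $\delta y_0/y_0$ has finitely many branches at $P$, so an algebraic solution would be single-valued.

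The operator~\eqref{D3} is the symmetric square of $F\partial^2+\frac12F'\partial+\frac14G$. This is~\eqref{ode} with
\[
X:\ w^2=F(z),\qquad \omega=-\frac{dz}w,\qquad S=G(z),
\]
where $P$ is the point at infinity at which $w\sim z^2$. The series~\eqref{fdef} is then the one from the introduction. For a degenerate operator one takes the normalization of the component through $P$. For a nondegenerate operator over $\Q$ the point $P$ is rational, so $X$ is isomorphic over $\Q$ to the spectral elliptic curve.

A \emph{shift} $z\mapsto z-\varepsilon$ does not change $f$. The \emph{twist} by $\lambda\in\C^\times$ replaces $F$, $G$, $f$ by $\lambda^4F(z/\lambda)$, $\lambda^2G(z/\lambda)$, $\lambda^{-1}f(\lambda q)$.

\begin{lemma}\label{irr}
Suppose that $\omega$ has no zeros or poles, and that $S\sim(\int_x\omega)^{-2}$ at every pole $x$ of $S$. Then~\eqref{ode} is irreducible. In particular, every nondegenerate D3 is irreducible.
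\end{lemma}

\begin{proof}
If $v\in\C(X)$ solves the Riccati equation, then $v\omega$ has residue $\frac12$ at each pole of $S$ and residue 1 at each of its other poles. This contradicts the residue theorem.
\end{proof}

\section{Relations between rescaled expansions}\label{sec:indep}

Let $\cA$ be the group of maps $g(\tau)=r\tau+b$ with $r\in\Q_{>0}$ and $b\in\C$. It acts on the field of functions that are meromorphic for large $\Im\tau$. Expansion at $P$ embeds $\C(X)$ in this field. Put
\[
\cC=\{g\in\cA:\ S\circ g\ \text{is algebraic over}\ \C(S)\}.
\]
This is a group containing $\tau\mapsto\tau+1$. Two functions $S\circ g$ and $S\circ g'$ are algebraically dependent exactly when $\cC g=\cC g'$.

\begin{lemma}\label{indep}
Let~\eqref{ode} be irreducible, and let $g_1,\dots,g_k\in\cA$ lie in distinct cosets $\cC g$. Then the $2k$ functions $S\circ g_j$, $f\circ g_j$ are algebraically independent over $\C$.
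\end{lemma}

\begin{proof}
Put $Y=\left(\begin{smallmatrix}y_0&y_1\\ \delta y_0&\delta y_1\end{smallmatrix}\right)$, $Y_j=Y\circ g_j$ and $S_j=S\circ g_j$. Let $K$ be the field generated by $\tau$, the functions $\varphi\circ g_j$ with $\varphi\in\C(X)$, and the entries of all $Y_j$. It is stable under $D_0=d/d\tau$. Since $y_1=2\pi i\tau y_0$ and $\det Y=1$, it is algebraic over the field generated by the $3k+1$ functions $\tau$, $S_j$, $y_0\circ g_j$, $(\delta y_0)\circ g_j$. We show that these are independent. Suppose on the contrary that $K$ has transcendence degree at most $3k$.

Consider the following matrices of K\"ahler differentials of $K/\C$:
\[
\omega_j=\frac{dS_j}{(\delta S)\circ g_j},\qquad
A_j=\begin{pmatrix}0&1\\-S_j/4&0\end{pmatrix}\omega_j,\qquad
\Theta_j=Y_j^{-1}(dY_j-A_jY_j).
\]
Together the $\Theta_j$ give a $K$-linear map $\Theta:\operatorname{Der}(K/\C)\to\mathfrak{sl}_2(K)^k$. By~\eqref{ode} we have $\Theta(D_0)=0$, so $\Theta$ is not surjective. From $dA_j=A_j\wedge A_j=0$ we get $d\Theta_j+\Theta_j\wedge\Theta_j=0$, that is,
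\begin{equation}\label{MC}
\Theta([D,D'])=D\Theta(D')-D'\Theta(D)+[\Theta(D),\Theta(D')].
\end{equation}
Taking $D=D_0$ shows that the image of $\Theta$ is stable under $D_0$. Its reduced echelon basis is then killed by $D_0$, so the image is $\mathfrak h\otimes K$ for a proper subspace $\mathfrak h\subset\mathfrak{sl}_2(\C)^k$. Taking $D,D'$ with values in $\mathfrak h$ in~\eqref{MC} shows that $\mathfrak h$ is a Lie subalgebra.

By Goursat's lemma, either the projection of $\mathfrak h$ to some factor lies in a Borel subalgebra, or its projection to some pair of factors is the graph of an inner automorphism. Multiplying $Y_j$ on the right by an element of $\SL_2(\C)$ conjugates $\Theta_j$. So we may assume that some $\Theta_j$ is upper triangular, or that $\Theta_j=\Theta_l$ with $j\ne l$.

In the first case let $(y,yv)$ be the first column of $Y_j$. The lower left entry of $\Theta_j$ is $y^2\bigl(dv+(v^2+S_j/4)\omega_j\bigr)$. It vanishes, so $dv\in K\,dS_j$ and $v$ is algebraic over $\C(S_j)$. This contradicts irreducibility.

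In the second case $U=Y_jY_l^{-1}$ satisfies $dU=A_jU-UA_l$. Hence its entries are algebraic over $\C(S_j,S_l)$. As $S_j$ and $S_l$ are independent, we may treat $S_l$ as a constant. Then $U$ is an algebraic fundamental matrix of~\eqref{ode} over an extended field of constants. This is impossible because of the logarithm at $P$.
\end{proof}

\begin{corollary}\label{split}
Let~\eqref{ode} be irreducible. If a finite sum $\sum_g\lambda_g\,f\circ g$ with $\lambda_g\in\C$ vanishes, then so does its part over each coset $\cC g$.
\end{corollary}

\begin{proof}
Let $g\in\cC g_j$. Differentiating the relation between $S\circ g$ and $S\circ g_j$ and using $\theta S=f\,\delta S$, we see that $(f\circ g)/(f\circ g_j)$ is algebraic over $\C(S\circ g_j)$. So the sum has the form $\sum_ja_j\cdot f\circ g_j$ with $a_j$ algebraic over $\C(S\circ g_j)$. By Lemma~\ref{indep} all $a_j$ vanish.
\end{proof}

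We will often use two elementary facts. The stabilizer in $\PSL_2(\R)$ of a nonconstant meromorphic function on $\HH$ is discrete. So is the stabilizer of a nonzero form of positive weight on a lattice, because a closed subgroup containing a lattice is either discrete or the whole group.

\begin{lemma}\label{comm}
Let $\varphi$ be a nonconstant meromorphic function on $\HH$ that is invariant under a lattice $\Gamma$. If $g\in\PSL_2(\R)$ and $\varphi\circ g$ is algebraic over $\C(\varphi)$, then $g$ commensurates $\Gamma$.
\end{lemma}

\begin{proof}
The $\Gamma$-orbit of $\varphi\circ g$ consists of roots of one polynomial over $\C(\varphi)$. So a subgroup $\Gamma'$ of finite index fixes $\varphi\circ g$. The lattices $\Gamma$ and $g\Gamma'g^{-1}$ both lie in the discrete stabilizer of $\varphi$, and therefore have finite index in it.
\end{proof}

\section{Multiplicative equations are modular}\label{sec:main}

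\begin{theorem}\label{main}
Assume that~\eqref{ode} is irreducible and multiplicative. Then there is an $M$ such that $f$ is a modular form of weight 2 on $\Gamma_1(M)$, holomorphic on $\HH$ and at all cusps, and $T_nf=c_nf$ for all $n$ prime to $M$.
\end{theorem}

\begin{corollary}\label{Lfun}
Assume in addition that $X,\omega,S,P$ are defined over $\Q$, and that $\omega$ is the pullback of a holomorphic differential under a morphism over $\Q$ from $X$ to an elliptic curve $E$. Then $f$ is a finite sum $\sum_d\mu_df_E(q^d)$, where $f_E$ is the newform of $E$. Thus
\[
\sum_{n\ge1}\frac{c_n}{n^s}=L(E,s)\sum_d\frac{\mu_d}{d^s}.
\]
\end{corollary}

Irreducibility cannot be dropped: the D3 with $F=z^4$ and $G=z^2$ has $f=q$. The theorem does apply to every irreducible degenerate D3. This accounts for the modular forms observed among the degenerate solutions in \cite[Section 7]{GV}.

The proof uses two deep results.

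\begin{quoted}[Margulis {\cite[Chapter IX]{Mar}}]
A lattice in $\PSL_2(\R)$ whose commensurator is not discrete is arithmetic. For a lattice with a cusp, this means that it is conjugate to a group commensurable with $\PSL_2(\Z)$.
\end{quoted}

\begin{quoted}[Calegari, Dimitrov, Tang {\cite[Theorem 1.0.1 and the comment after it]{CDT}}]
Let $f$ be a modular form on a subgroup of finite index in $\SL_2(\Z)$, holomorphic on $\HH$ and meromorphic at the cusps. If its Fourier coefficients lie in a number field and have bounded denominators, then $f$ is modular on a congruence subgroup.
\end{quoted}

We also need two classical theorems. By Fabry's gap theorem, a series $\sum b_jq^{n_j}$ with $n_j/j\to\infty$ cannot be continued across any point of its circle of convergence. By Eisenstein's theorem, if $\sum b_nx^n$ is an algebraic power series over a number field, then the numbers $D^{n+1}b_n$ are algebraic integers for some integer $D>0$.

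For a prime $\ell$ and $a\ge0$, let $\Pi_{\ell,a}$ be the operator on Laurent series that keeps the terms $q^n$ with $\operatorname{ord}_\ell n=a$. It is a linear combination of translations of $\tau$ by rational numbers. Let $V_k$ be the substitution $q\mapsto q^k$. Multiplicativity gives
\begin{equation}\label{rel}
\Pi_{\ell,a}f=c_k\,V_k\,\Pi_{\ell,0}f,\qquad k=\ell^a .
\end{equation}
In the next two lemmas the equation is assumed irreducible and multiplicative.

\begin{lemma}\label{disc}
The group $\cC$ contains a map $g(\tau)=k\tau+b$ with an integer $k>1$ and $b\in\Q$. The series $f$ converges on $\HH$.
\end{lemma}

\begin{proof}
We have $f\neq q$, since otherwise $\delta y_0/y_0$ would be algebraic over $\C(S)$. So $c_k\ne0$ for some prime power $k=\ell^a>1$. The left side of~\eqref{rel} is a combination of functions $f(\tau+\beta)$, and the right side is a nonzero combination of functions $f(k\tau+\beta')$, with $\beta,\beta'\in\Q$. By Corollary~\ref{split} some coset contains maps of both kinds. This gives $g$.

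Call a function \emph{algebroid} on a disc or half-plane $U$ meeting its domain if it is algebraic over the field of meromorphic functions on $U$. Each of $S$ and $S\circ g$ is algebraic over the other. Hence $S$ is algebroid on $U$ if and only if it is algebroid on $gU$. Starting from a high half-plane, we find that $S$ is algebroid on $\{\Im\tau>T\}$ for every $T>0$. So is $f=\theta S/\delta S$.

Suppose that $f$ has radius of convergence $\rho<1$. By what we have just shown, $f$ continues across all but finitely many points of $|q|=\rho$. Write $f=f_1+f_2$, where $f_1$ consists of the term $q$ and the terms whose exponents are prime powers. Every exponent $n$ in $f_2$ is a product of coprime numbers $n',n''\ge2$, and $n'+n''\le n/2+2$. For any $\rho'<\rho$ this gives
\[
|c_n|=|c_{n'}c_{n''}|=O(\rho'^{\,-n/2}).
\]
Thus $f_2$ converges for $|q|<\sqrt\rho$. Therefore $f_1$ has radius of convergence $\rho$ and continues across some points of $|q|=\rho$. Prime powers have density zero, so this contradicts Fabry's theorem.
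\end{proof}

\begin{lemma}\label{finite}
The equation is modular.
\end{lemma}

\begin{proof}
By Lemma~\ref{disc} and~\eqref{Sf}, the functions $S$ and $\delta S$ are meromorphic on $\HH$. Since $\omega=dS/\delta S$, the equation descends to the curve with function field $\C(S,\delta S)$. The map to this curve is unramified at $P$, because $\omega$ has no zero or pole there. Replace $X$ by this curve. We obtain a holomorphic map $\pi:\HH\to X$ that pulls $\omega$ back to $f\,dq/q$.

Let $X^\circ$ be the complement of the zeros and poles of $\omega$ and the poles of $S$. Fix a base point in $X^\circ$ near $P$. There $y_1/(2\pi i\,y_0)$ is a local inverse of $\pi$. It continues along all paths in $X^\circ$ to a locally injective multivalued function $\sigma$ with values in $\mathbb P^1$. Let $\Gamma\subset\PSL_2(\C)$ be its monodromy group.

\smallskip
\emph{Step 1. The function $S$ does not extend meromorphically across any real point.} Suppose that it extends to a disc $U$ centred on the real axis. Then it is algebroid on all discs $g^nU$ and on their integer translates, hence on every disc centred at $0$.

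We claim that there is a path in $X^\circ$, starting at the base point and tending to some $x\in X$, with the following property. Along the path $\sigma$ tends to a finite limit $\tau_1$, and if $\xi$ is a local parameter at $x$, then one of $\sigma-\tau_1$ and $\xi$ decreases faster than every power of the other.

If some $\gamma\in\Gamma$ moves $\infty$, follow the corresponding loop and then run into $P$. On the last part of the path $\sigma=\gamma\tau$ with $\tau\to i\infty$ vertically. So $\sigma-\gamma\infty$ has size $1/|\tau|$, while $\xi$ decreases exponentially.

If $\Gamma$ fixes $\infty$, then $\delta y_0/y_0$ is single-valued on $X^\circ$. By irreducibility it is not meromorphic on $X$, so the equation has an irregular singular point $x$. The formal solutions at $x$ have leading terms $\xi^{a_\pm}e^{\pm p}$, where $p$ is a nonconstant polynomial in $\xi^{-1/2}$. On every sufficiently narrow sector they are the asymptotic expansions of actual solutions $y_\pm$, see~\cite{Was}. Choose the sector so that the real part of the leading term of $p$ changes sign in it. Then $y_+/y_-$ tends exponentially fast to $0$ along one ray and to $\infty$ along another. Since $\sigma$ is a M\"obius transform of $y_+/y_-$, its limits along these rays are distinct, and one of them is finite. This proves the claim.

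Move the path slightly so that it avoids the poles of $\sigma$. Then $\sigma$ stays in a disc centred at $0$. The polynomial equation for $S$ over this disc continues along the path. At its end we get a nonzero convergent power series in $\sigma-\tau_1$ and $\xi$ that vanishes along the path. Denote the faster of these two variables by $s_1$ and the other one by $s_2$. The series has the form $s_1^e\,(a(s_2)+O(s_1))$ with $a\ne0$, so it cannot vanish along the path. This contradiction completes Step~1.

\smallskip
\emph{Step 2. The group $\Gamma$ is a lattice.} Along any path in $X^\circ$ we have $\pi\circ\sigma=\mathrm{id}$ as long as $\sigma$ stays in $\HH$. If $\sigma$ reached a point of $\R\cup\{\infty\}$, its local inverse would extend $S$ meromorphically across that point. For a real point this is excluded by Step~1. For $\infty$ it is excluded because $S$ is periodic and nonconstant. So all values of $\sigma$ lie in $\pi^{-1}(X^\circ)$.

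Conversely, $\pi^{-1}(X^\circ)$ is the complement of a discrete subset of $\HH$, and the identity $\sigma\circ\pi=\mathrm{id}$ continues along all paths in it. Hence this set is exactly the set of values of $\sigma$, and the fibres of $\pi$ over $X^\circ$ are the orbits of $\Gamma$. It follows that $\Gamma$ preserves $\HH$ and fixes $S$, so it is discrete. The map $\Gamma\backslash\HH\to X$ is injective outside a discrete set, hence injective. Its image contains $X^\circ$, and there are no elliptic points over $X^\circ$. So $\Gamma$ is a lattice, and $X$ is the compactification of $\Gamma\backslash\HH$.

\smallskip
\emph{Step 3. The group $\Gamma$ is commensurable with $\PSL_2(\Z)$.} By Lemma~\ref{comm} its commensurator contains $g$. As $\Gamma$ contains $\tau\mapsto\tau+1$, the commensurator contains all translations by $k^{-n}$. By Margulis' theorem, $a\Gamma a^{-1}$ is commensurable with $\PSL_2(\Z)$ for some $a\in\PSL_2(\R)$. The cusps of $a\Gamma a^{-1}$ and their widths are rational. So, after composing $a$ with an element of $\PGL_2^+(\Q)$, we may assume that $a(\tau)=\tau+\beta$ with $\beta$ real. The map $aga^{-1}(\tau)=k\tau+b-(k-1)\beta$ lies in the commensurator $\PGL_2^+(\Q)$ of $\PSL_2(\Z)$. Hence $\beta\in\Q$, which proves Step~3.

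\smallskip
Finally, $f\,dq/q$ is the pullback of a meromorphic differential on $X$. So $f$ is a modular form of weight 2 on $\Gamma\cap\PSL_2(\Z)$, meromorphic at the cusps.
\end{proof}

\begin{lemma}\label{congr}
Let $f=q+c_2q^2+\dots$ be a modular form of weight 2 on a subgroup of finite index in $\SL_2(\Z)$, holomorphic on $\HH$ and meromorphic at the cusps. If its coefficients are multiplicative, then it is modular on a congruence subgroup.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the stabilizer of $f$ in $\SL_2(\Z)$. Let $W\ni f$ be the finite-dimensional space of weight 2 forms on $\Gamma$ with a fixed bound on the poles at the cusps. The curve of $\Gamma$, as a covering of the $j$-line, is defined over $\overline\Q$. So $W$ has a basis with coefficients in a number field. The same holds for the subspace of congruence forms, which are the forms on the congruence closure of $\Gamma$. The multiplicative forms $q+\dots$ constitute a subvariety of $W$ defined over $\overline\Q$, and its $\overline\Q$-points are Zariski dense. We may therefore assume that the $c_n$ lie in a number field $K$.

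The function $f/\theta j$ is an algebraic power series in $1/j$. By Eisenstein's theorem, $f$ is integral at almost all places of $K$ and has a positive radius of convergence at every finite place. By the theorem of Calegari, Dimitrov and Tang, it remains to show that the $c_n$ are bounded under any given embedding $\overline\Q\subset\C_p$.

For $0<r\le1$ let $K_r\subset\C_p((q))$ be the fraction field of the ring of series that converge for $|q|<r$. For $\varphi\in\C_p((q))$ algebraic over $K_r$, let $\tr_r\varphi\in K_r$ be the average of its conjugates. The map $\tr_r$ is linear and is the identity on $K_r$. It commutes with $q\mapsto\zeta q$ for roots of unity $\zeta$, and hence with all $\Pi_{\ell,a}$. Moreover
\begin{equation}\label{trV}
\tr_rV_k=V_k\tr_{r^k}.
\end{equation}
Indeed, $1,q,\dots,q^{k-1}$ is a basis both of $K_r$ over $V_kK_{r^k}$ and of $\C_p((q))$ over $\C_p((q^k))$. So $K_r$ and $\C_p((q^k))$ are linearly disjoint over $V_kK_{r^k}$, and $V_k$ takes minimal polynomials over $K_{r^k}$ to minimal polynomials over $K_r$.

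The series $f$ is algebraic over $K_1$, which contains $j$ and $\theta j$. Its degree over $K_r$ is a bounded nondecreasing function of $r$. So its minimal polynomial is the same for all $r$ in some interval $[r_0,1)$. Consequently $\tilde f=\tr_{r_0}f$ lies in $K_*=\bigcap_{r<1}K_r$.

A modular form of weight 2 is not a nonzero polynomial in $q$, so $c_k\ne0$ for arbitrarily large prime powers $k=\ell^a$. Choose such a $k$ for which $f$ converges on $|q|<r_0^k$. Applying $\tr_{r_0}$ to~\eqref{rel} gives
\[
\Pi_{\ell,a}\tilde f=c_kV_k\tr_{r_0^k}\Pi_{\ell,0}f=c_kV_k\Pi_{\ell,0}f .
\]
Thus $V_k\Pi_{\ell,0}f\in K_*$, and $\Pi_{\ell,0}f\in K_*$ by~\eqref{trV}. Now~\eqref{rel}, used for all powers of the same prime, shows that $\Pi_{\ell,a'}f\in K_*$ for every $a'\ge0$. Hence $\Pi_{\ell,a'}f=\tr_{r_0}\Pi_{\ell,a'}f=\Pi_{\ell,a'}\tilde f$ for every $a'$. So $f-\tilde f$ is constant, and $f$ is meromorphic on the open $p$-adic unit disc.

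Finally, the modular function $f^6/\Delta$ is holomorphic on $\HH$, so it is integral over $K[j]$. Therefore $q^ef$, for some $e$, satisfies a monic equation whose coefficients are bounded analytic functions on the open $p$-adic unit disc. Its values are then bounded, so it has no poles. By Cauchy's inequalities the $c_n$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{finite} and~\ref{congr}, $f$ is modular on some $\Gamma(M)$. Having period 1, it is modular on $\Gamma_1(M)$. Let $k$ be a power of a prime $\ell\nmid M$. For $\ell\nmid n$ the $n$-th coefficient of $T_kf-c_kf$ is $c_{kn}-c_kc_n=0$. So this form is invariant under $\tau\mapsto\tau+1/\ell$, and hence under
\[
\begin{pmatrix}1&1/\ell\\0&1\end{pmatrix}\begin{pmatrix}1&0\\M&1\end{pmatrix}.
\]
The trace $2+M/\ell$ of this matrix is not an algebraic integer, so no positive power of it lies in $\SL_2(\Z)$. The stabilizer of $T_kf-c_kf$ thus contains a lattice with infinite index, and is not discrete. Therefore $T_kf=c_kf$. This gives $T_nf=c_nf$ for all $n$ prime to $M$.

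If $\ell\equiv1\pmod M$, then $T_\ell$ acts on the expansion $\sum b_nq^{n/M}$ at any cusp by $b_n\mapsto b_{\ell n}+\ell\, b_{n/\ell}$. It multiplies the order of a pole by $\ell$, so an eigenform has no poles.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lfun}]
The $c_n$ are rational, and $f$ is a cusp form because $\omega$ is holomorphic. By the theory of newforms, $f=\sum_d\mu_dh(q^d)$ for some newform $h$. For $p\nmid M$ the number $c_p$ is the $p$-th coefficient of $h$, so it is an integer with $|c_p|\le2\sqrt p$.

We now argue as in~\cite{GV}. After a translation $P$ maps to the origin of $E$, and $q$ is a local parameter there. The standard parameter $-x/y$ on a Weierstrass model is a series in $\Q[[q]]$ that is algebraic over $\Q(j)$. By Eisenstein's theorem, $q$ is a local parameter over $\Z_p$ for almost all $p$. For almost all $p$ we therefore have the congruence of Atkin and Swinnerton-Dyer \cite[Theorem 4]{ASD},
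\[
c_p\equiv a_p(E)\pmod p,\qquad a_p(E)=p+1-\#E(\mathbb F_p).
\]
Together with $|a_p(E)|\le2\sqrt p$ it gives $c_p=a_p(E)$ for large $p$. So $h$ and $E$ have the same Galois representations, and $L(h,s)=L(E,s)$ by Carayol's local-global compatibility theorem~\cite{Car}.
\end{proof}

\section{Nondegenerate equations D3}\label{sec:D3}

For D3 we can say which forms occur, and much less than~\eqref{mult} is needed. Below $N$, $m$ and $h_N=\sum a_nq^n$ are as in the table of the introduction.

\begin{theorem}\label{one}
Consider a nondegenerate D3 with complex coefficients. Assume either that it is modular, or that for one odd prime $\ell$
\[
c_{\ell n}=c_\ell c_n\quad\text{for all $n$ prime to $\ell$.}
\]
Then $f=\lambda^{-1}h_N(\lambda q)$ for some $N$ and some $\lambda\in\C^\times$. Every such series is the expansion of a nondegenerate D3. It is multiplicative if and only if $\lambda^{\operatorname{lcm}(2,m^2)}=1$.
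\end{theorem}

The prime 2 has to be excluded. If $F$ and $G$ are even, then the twist by $-1$ fixes the equation and all $c_{2n}$ vanish. These equations form a three-parameter family, whereas by Lemma~\ref{fibre} below the twists of the $h_N$ account for only finitely many one-parameter families.

Let $\cO$ be the $z$-line, regarded as an orbifold with points of order 2 at the roots of $F$ and a cusp at $\infty$. Its hyperbolic area is $2\pi$. Let $Z:\HH\to\cO$ be its uniformization, with group $\Gamma$. We denote the coordinate on this copy of $\HH$ by $\sigma$, and arrange that $\infty$ is a cusp of width 1.

The equation $Fy''+\frac12F'y'+\frac14Gy=0$ has exponents $0,\frac12$ at the roots of $F$. So $\tau$ lifts to a locally injective meromorphic function on $\HH$, and
\[
\tau(\sigma)=\sigma+\mathrm{const}+O(e^{2\pi i\sigma}).
\]
Its Schwarzian derivative $Q=\{\tau,\sigma\}$ is a cusp form of weight 4 on $\Gamma$. Let us call the equation \emph{arithmetic} if $\Gamma$ is arithmetic and $Q=0$. The last condition means that $\tau=\sigma+\mathrm{const}$.

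\begin{lemma}\label{dich}
If the equation is not arithmetic, then every element of $\cC$ is a translation by a multiple of $\frac12$.
\end{lemma}

\begin{proof}
Let $g(\tau)=r\tau+b$ lie in $\cC$. Let $C$ be the curve whose function field is generated by $z_1=z$ and $z_2=z\circ g$. On $C$, the function $\tau$ is a ratio of solutions for both pullbacks of the equation. At a point $x\in C$ where $\tau$ has a logarithmic singularity, both $z_j$ are infinite. At any other point both are finite, and some M\"obius transform $\xi$ of $\tau$ tends to $0$. Each $z_j-z_j(x)$ is then a holomorphic function of $\xi$, which vanishes to order 2 if $F(z_j(x))=0$ and to order 1 otherwise. A local parameter at $x$ is a rational function of $z_1,z_2$. So it is also a function of $\xi$, and it vanishes to some integer order $e(x)$.

Give each such $x$ the orbifold order $e(x)$. Then $z_1$ and $z_2$ become finite unramified coverings of $\cO$, so they pull back its hyperbolic metric to the same metric. Hence the map $\tilde g=\tau^{-1}\circ g\circ\tau$, defined for large $\Im\sigma$, is an isometry and lies in $\PSL_2(\R)$. The expansion of $\tau(\sigma)$ shows that $\tilde g(\sigma)=r\sigma+\mathrm{const}$, and that $\tilde g=g$ when $r=1$. The map $\tilde g$ fixes $Q$, and by Lemma~\ref{comm} applied to $Z$ it commensurates $\Gamma$.

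The group $\Lambda=\langle\Gamma,\tilde g\rangle$ is discrete. If $Q\neq0$, this is because it fixes $Q$. If $\Gamma$ is not arithmetic, it follows from Margulis' theorem. Put $n=[\Lambda:\Gamma]$. Since $\Gamma$ has one cusp, so does $\Lambda$, and its stabilizer of $\infty$ is generated by the translation by $1/n$. Thus $g=\tilde g$ is a translation by a multiple of $1/n$.

Suppose that $n\ge3$. Then $\Lambda$ has one cusp and area $2\pi/n<\pi$. By the Gauss--Bonnet formula it is a triangle group $(e,e',\infty)$ with $1/e+1/e'=1-1/n$. The solutions are $(2,3)$, $(2,4)$, $(2,6)$ and $(3,3)$. These four groups are arithmetic, and a triangle group has no cusp forms of weight 4. So the equation is arithmetic, contrary to assumption.
\end{proof}

The arithmetic equations are found with the help of the following result.

\begin{quoted}[Helling~\cite{Hel}]
Every subgroup of $\PSL_2(\R)$ commensurable with $\PSL_2(\Z)$ is conjugate to a subgroup of $\Gamma_0(N)^+$ for some squarefree $N$. Here $\Gamma_0(N)^+$ is the extension of $\Gamma_0(N)$ by all Atkin--Lehner involutions.
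\end{quoted}

\begin{lemma}\label{eta}
The expansions of arithmetic equations are exactly the twists of the eight forms $h_N$.
\end{lemma}

\begin{proof}
For squarefree $N$, the group $\Gamma_0(N)^+$ has a single cusp, of width 1, and area $\frac\pi3\prod_{p\mid N}\frac{p+1}2$. If it contains a conjugate of $\Gamma$, the index is
\[
m=6\prod_{p\mid N}\frac2{p+1}.
\]
This is an integer exactly for the eight values of $N$ in the table. We may assume that the conjugation fixes $\infty$. Comparing cusp widths, we see that $\Gamma_0(N)^+$ then acts on the variable $m(\tau+b)$ for some $b\in\C$.

The function $\prod_{d\mid N}(\Im d\tau)^{1/4}|\eta(d\tau)|$ is invariant under $\Gamma_0(N)^+$, because this group permutes its factors. Hence $|h_N(\tau+b)|\Im(\tau+b)$ is a function on $\cO$. So is $|f|\Im(\tau+b)$, because $\omega^2=dz^2/F$ is defined on $\cO$. The pullback of $dz^2/F$ to $\HH$ has no zeros or poles, so $f$ has none. Neither has $h_N$, and both vanish to first order in $q$ at the cusp. Therefore $\log|f(\tau)/h_N(\tau+b)|$ is a bounded harmonic function of $z\in\C$, and is constant. Thus $f=\lambda^{-1}h_N(\lambda q)$ with $\lambda=e^{2\pi ib}$.

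Conversely, every Fuchsian equation with exponents $0,\frac12$ at the roots of $F$, exponents $\frac12,\frac12$ at $\infty$, and no other singularities has the form $Fy''+\frac12F'y'+\frac14Gy=0$. So the uniformizing equation of any orbifold $\cO$ as above gives a D3. It remains to find such an orbifold covering $\Gamma_0(N)^+\backslash\HH$.

The eight quotients have genus zero, see~\cite{Cum}. Their elliptic points have orders $(2,3)$, $(2,4)$, $(2,6)$ for $N=1,2,3$, orders $(2,2,2)$ for $N=5,6$, and orders $(2,2,2,2)$ for $N=11,14,15$. For $N>1$ take the cyclic covering of degree $m$ branched at the cusp and at an elliptic point of largest order. For $N=1$ take the covering $j=(z^2+12)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
If the equation is modular, then $S$ is a modular function by~\eqref{Sf}. So $\cC$ contains $\tau\mapsto2\tau$, and the equation is arithmetic by Lemma~\ref{dich}.

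The relations at $\ell$ amount to~\eqref{rel} with $a=1$. This is a linear relation between the functions $f(\tau+j/\ell^2)$, $0\le j<\ell^2$, and $f(\ell\tau+j/\ell)$, $0\le j<\ell$. In it $f(\tau+1/\ell^2)$ has coefficient $-1/\ell^2$. If the equation were not arithmetic, then by Lemma~\ref{dich} this term would be alone in its coset, because $\ell$ is odd. This contradicts Corollary~\ref{split}. In both cases Lemma~\ref{eta} now gives the shape of $f$, and it also shows that all twists occur.

Let $c_n=\lambda^{n-1}a_n$. Since $h_N$ is a newform~\cite{MO}, condition~\eqref{mult} says that $\lambda^{(n-1)(n'-1)}=1$ for all coprime $n,n'$ with $a_na_{n'}\ne0$. Such $n,n'$ are congruent to 1 modulo $m$, and one of them is odd. So $\operatorname{lcm}(2,m^2)$ divides $(n-1)(n'-1)$. It is the greatest common divisor of these products, as the following pairs show:
\begin{gather*}
N=1:\ (7,13),\,(7,19);\qquad N=2:\ (5,9),\,(5,13);\qquad N=3:\ (4,7);\\
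N=5:\ (3,5),\,(3,7);\qquad N=6:\ (3,5),\,(3,11);\qquad N=11,14,15:\ (2,3).
\end{gather*}
The corresponding coefficients are nonzero by the table.
\end{proof}

\section{All modular D3's over the rational numbers}\label{sec:Q}

Put $h_N^-=\sum(-1)^{(n-1)/m}a_nq^n$. This is the twist of $h_N$ by any $\lambda$ with $\lambda^m=-1$. For $N=1,2,5,6$ it is a newform, of level $144,64,80,48$ respectively. These four forms and the eight $h_N$ are the twelve eta-quotient newforms of Martin and Ono~\cite{MO}. For $N=3,11,14,15$ we have $h_N^-=-h_N(-q)$.

\begin{theorem}\label{rational}
For a nondegenerate D3 over $\Q$ with spectral elliptic curve $E$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the equation is modular;
\item[(ii)] the equation is multiplicative;
\item[(iii)] $f=h_N$ or $f=h_N^-$ for some $N$.
\end{itemize}
Up to shifts there are exactly 22 such equations. For 18 of them $f$ is a newform and $\sum c_nn^{-s}=L(E,s)$. The other four have $f=h_N^-$ with $N=3,11,14,15$. For them $\sum c_nn^{-s}$ is $L(E,s)$ multiplied by
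\[
1+4x^2,\qquad 1+4x+4x^2,\qquad 1+2x,\qquad 1+2x+4x^2\qquad(x=2^{-s})
\]
respectively.
\end{theorem}

The 18 equations are those tabulated in \cite[Section 6]{GV}. To count the equations we must know how far $f$ determines them. Each equation has a unique shift with $G=z^2+\beta_0$, which we call \emph{normalized}.

\begin{lemma}\label{fibre}
Let $f$ be the expansion of a nondegenerate D3. If $f$ is not odd, it comes from exactly one normalized nondegenerate equation. If $f$ is odd, then $(\delta S)^2=4R(S)$ for a monic cubic $R$ with distinct roots, determined by $f$. The normalized nondegenerate equations with expansion $f$ are then
\begin{equation}\label{even}
G=z^2+\beta_0,\qquad F=R(z^2+\beta_0)/z^2,\qquad\text{where } R(\beta_0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{Sf}, $f$ determines the $q$-series $S=z^2+\beta_0$ and $(\delta S)^2=4z^2F(z)$.

If $f$ is not odd, then $F$ is not even, and these two series generate $\C(z)$. The generator $z=q^{-1}+\dots$ of this field is unique up to an additive constant, and the normalization fixes that constant.

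If $f$ is odd, then $S$ is even in $q$. So $z=\sqrt{S-\beta_0}$ is odd, $w=-\theta z/f$ is even, and $F$ is an even polynomial. This gives $R$ and~\eqref{even}. Conversely, for any monic cubic $R$ with distinct roots, the equations~\eqref{even} are nondegenerate and satisfy $(\delta S)^2=4R(S)$. This relation determines the Laurent series $S=u^{-2}+\dots$ in $u$, which is a Weierstrass function plus a constant. Hence it determines $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Under (i) or (ii), Theorem~\ref{one} gives $f=\lambda^{-1}h_N(\lambda q)$. In case (ii) $\lambda$ is a root of unity. In case (i) both $f$ and $h_N$ have radius of convergence 1. So $|\lambda|=1$ in either case. Since $c_{m+1}=\lambda^ma_{m+1}$ is rational and $a_{m+1}\ne0$, we get $\lambda^m=\pm1$, which is (iii). Conversely, the series in (iii) are multiples of rational translates of $h_N$, so they are modular. They are multiplicative by Theorem~\ref{one}.

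For odd $m$ the eight series $h_N,h_N^-$ are not odd. Each comes from a single normalized equation. This equation is fixed by all automorphisms of $\C$, so it is defined over $\Q$.

For even $m$ we have to count the rational roots of $R$. One finds $S$ from~\eqref{Sf}, and then $R$ from the terms $q^{-6},\dots,q^0$ of the identity $(\theta S/f)^2=4R(S)$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c|c}
$N$&$S$ for $h_N$&$R$ for $h_N$&$h_N$&$h_N^-$\\ \hline
1&$q^{-2}+248q^4+\dots$&$S^3-1728$&1&1\\
2&$q^{-2}+52q^2+O(q^6)$&$S(S^2-256)$&3&1\\
5&$q^{-2}+12+134q^2+760q^4+\dots$&$(S+4)(S^2-36S-176)$&1&1\\
6&$q^{-2}+6+79q^2+352q^4+\dots$&$(S+4)(S+8)(S-28)$&3&3
\end{tabular}
\end{center}
The cubic for $h_N^-$ is $\lambda^6R(S/\lambda^2)$ with $\lambda^m=-1$. The last two columns give the numbers of rational roots. They add up to 14, so there are $8+14=22$ equations.

By Lemma~\ref{irr} we may apply Corollary~\ref{Lfun} with $X=E$. When $f$ is one of the twelve newforms, it gives $f=f_E$. In the four remaining cases $c_p=a_p$ for odd $p$, so $f_E=h_N$. Let $L_2$ be the Euler factor of $L(E,s)$ at 2. Then
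\[
\sum_n(-1)^{n-1}\frac{a_n}{n^s}=2\sum_{n\ \mathrm{odd}}\frac{a_n}{n^s}-L(E,s)=(2L_2^{-1}-1)\,L(E,s).
\]
Here $L_2^{-1}=1-a_2x+2x^2$ for $N=3,11,15$, and $L_2^{-1}=1-a_2x$ for $N=14$. This gives the four factors.
\end{proof}

\section{From D3's back to D2's}\label{sec:D2}

A nondegenerate operator of type D2 is
\[
F\,\partial^2+F'\,\partial+(z-\beta),\qquad F=z^3+\alpha_2z^2+\alpha_1z+\alpha_0,
\]
where $F$ has distinct roots. Let $X=E$ be the curve $w^2=F(z)$, let $P$ be its origin, and put $\omega=-dz/(2w)$. Multiplying the solutions by $w^{1/2}$ we obtain~\eqref{ode}, and its expansion $f$ is the series of \cite[Theorem 4.2]{GV}. By the duplication formula on $E$,
\[
S=16(z-\beta)-4F''+\frac{F'^2}F=4\,z\circ[2]-4\alpha_2-16\beta .
\]
It follows that
\begin{equation}\label{RD2}
(\delta S)^2=4R(S),\qquad R(S)=64\,F\Bigl(\frac S4+\alpha_2+4\beta\Bigr).
\end{equation}
This formula gives a bijection between nondegenerate D2's up to shifts and monic cubics $R$ with distinct roots.

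\begin{theorem}
A nondegenerate D2 over $\Q$ is modular if and only if it is multiplicative. Up to shifts there are exactly eight such equations. For each of them $f$ is a newform and $\sum c_nn^{-s}=L(E,s)$.
\end{theorem}

\begin{proof}
As in the proof of Lemma~\ref{fibre}, the relation~\eqref{RD2} shows that $f$ is also the expansion of the D3's~\eqref{even}. In particular $f$ is odd. These D3's need not be defined over $\Q$, but the first paragraph of the proof of Theorem~\ref{rational} uses only that the $c_n$ are rational. So each of the two conditions is equivalent to $f=h_N$ or $f=h_N^-$ with $N=1,2,5,6$. These eight series are newforms, and they correspond to the eight cubics found in Section~\ref{sec:Q}.

The poles of $S$ are the points of order at most 2, and $S$ is invariant under translation by them. So the equation is irreducible by Lemma~\ref{irr}, and Corollary~\ref{Lfun} gives $f=f_E$.
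\end{proof}

Zagier's recursions correspond to the D2's with $F(0)=0$, that is, to cubics $R$ with a chosen rational root. The 14 roots counted above therefore give his 14 sporadic triples. Among his nondegenerate recursions over $\Q$, these are the only modular ones and the only multiplicative ones. Whether they are also the only integral ones up to rescaling remains open.

\end{document}
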